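# A short proof of Arapura's monodromy theorem for fibered fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arapura proved that the connected monodromy group of a smooth projective family, acting on the first homology of a finite cover of the fibre, is semisimple of symplectic Hermitian type. He deduced the same restriction for fibered fundamental groups. We give a direct proof, in which one Laplacian computation and some linear algebra replace the theorem of the fixed part, Deligne's semisimplicity theorem and Mumford–Tate groups. We also show that the statement on fibered groups must exclude the five Euclidean orbifold groups.

## 1. Introduction

### The theorems

Let a group $\Lambda$ act on a finite-dimensional $\mathbb Q$-vector space $W$. Write $G(\Lambda,W)$ for the identity component of the Zariski closure of its image. This group does not change when $\Lambda$ is replaced by a subgroup of finite index. If $W'$ is a subquotient of $W$ or of its dual, then $G(\Lambda,W')$ is a quotient of $G(\Lambda,W)$. For a group $H$, put $H^{ab}_{\mathbb Q}=(H/[H,H])\otimes\mathbb Q$.

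A connected semisimple $\mathbb Q$-group $G$ is of *symplectic Hermitian type* if the symmetric space of $G(\mathbb R)$ is Hermitian and has a totally geodesic holomorphic embedding into a Siegel upper half-space. The symmetric space may be a point. The property depends only on the Lie algebra of $G(\mathbb R)$.

Call a connected complex manifold *Liouville* if every negative continuous plurisubharmonic function on it is constant. Smooth connected quasi-projective varieties are Liouville (Lemma 5).

**Theorem 1.** *Let $f:X\to Y$ be a smooth projective morphism with connected fibres over a smooth connected quasi-projective variety. More generally, let $f$ be a proper holomorphic submersion with connected fibres over a Liouville manifold, such that some $\kappa\in H^2(X,\mathbb R)$ restricts to a Kähler class on every fibre.*

*Let $\Pi$ be the fundamental group of a fibre, $\rho:\pi_1(Y)\to\operatorname{Out}\Pi$ the monodromy, and $E\subset\operatorname{Aut}\Pi$ the preimage of $\operatorname{im}\rho$. Let $H\subset\Pi$ and $E'\subset E$ be subgroups of finite index such that $E'$ preserves $H$. Then for every $E'$-subquotient $W$ of $H^{ab}_{\mathbb Q}$, the group $G(E',W)$ is semisimple of symplectic Hermitian type.*

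This contains Arapura's main theorem [Ar, Theorem 2.2] on the generalized Prym representations $\tau^{H,\chi}\circ\rho$. There $H$ is normal, $E'$ acts trivially on $\Pi/H$, and $W$ is the $\chi$-isotypic part of the $\Pi/H$-module $H^{ab}_{\mathbb Q}$. Arapura shrinks $E'$ until its action descends to outer automorphisms, which does not change $G(E',W)$.

Next, let $\Gamma=\Gamma_{g;m_1,\dots,m_r}$ be the orbifold fundamental group of a compact curve of genus $g$ with cone points of orders $m_i$. It is called *hyperbolic* if $2g-2+\sum(1-1/m_i)$ is positive, and *Euclidean* if this number is zero. If the number is negative, $\Gamma$ is finite.

**Theorem 2.** *Let $X$ be a smooth connected projective variety, or more generally a connected compact Kähler manifold. Let $\phi:\pi_1(X)\to\Gamma$ be a surjection with finitely generated kernel $K$, where $\Gamma$ is not Euclidean. Let $H\subset K$ have finite index, and let $N$ be its normalizer in $\pi_1(X)$. Then $G(N,H^{ab}_{\mathbb Q})$ is semisimple of symplectic Hermitian type.*

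Here $N$ has finite index, and $G(N,H^{ab}_{\mathbb Q})$ is the group attached to $\sigma^H\circ\rho$ in [Ar, Theorem 3.6]. That theorem is stated without excluding Euclidean groups. Section 6 shows that it is false for each of them. So Theorem 2 covers every $\Gamma$ for which the statement is true.

### Previous proofs

The only earlier proof I know is Arapura's. He realizes the representation as a variation of Hodge structure after a generically finite base change, using resolution of singularities and a Lefschetz hyperplane theorem. He then applies André's theorem [An] that the connected monodromy group is normal in the derived generic Mumford–Tate group. He concludes with Mumford's description of the Hodge group of an abelian variety [Mu].

André's theorem builds on Deligne's work on monodromy [D1] and on the theorem of the fixed part. The latter is due to Griffiths [Gr] over a compact base, to Deligne [D1] for algebraic families, and to Schmid [Sc] in general. Its proof has since been simplified. Filip [Fi, Appendix A] uses ergodic theory. Sabbah and Schnell [SS] obtain the necessary bound at the punctures from Simpson's estimate for the Higgs field. These improvements shorten the first link of the chain, and the other links remain.

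### What is new

The proof below uses none of that chain. It has three ingredients.

1. Applied to a single tensor defining the monodromy group, a pointwise inequality gives a *negative* plurisubharmonic function on the base. No estimate at infinity is needed.
2. Since this function is constant, the derivative of the complex structure $J$ lies in the Lie algebra $\mathfrak g$ of the monodromy group. Integrating gives $[J,\mathfrak g]\subset\mathfrak g$. Semisimplicity and Hermitian type both follow from this inclusion and integrality.
3. The covers of the fibres form a family over a finite cover of $X$ itself. No generically finite base change is needed.

Theorem 1 uses only textbook facts. The main ones are the Hodge–Riemann relations and the holomorphy of periods for $H^1$, Chevalley's theorem on stabilizers of lines, and the Cartan decomposition. To deduce Theorem 2 we use Catanese's fibration theorem, as Arapura does.

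The extensions to Kähler fibres and Liouville bases are by-products. The Kähler case of Theorem 2 would also follow from the projective case and the recent preprint [JL], which we do not use.

Several ideas are borrowed. Plurisubharmonicity of Hodge norms goes back to Griffiths [Gr]. The use of Chevalley's theorem and of integrality follows Deligne and André. An inequality of the same kind as Lemma 3, for the Hodge trace, appears in [HG, §8], where it provides bounded weights for Bergman kernels.

## 2. An inequality on Siegel space

Let $(V,\omega)$ be a real symplectic vector space, with symplectic group $Sp$ and Lie algebra $\mathfrak{sp}$. The Siegel upper half-space is
$$\mathcal S=\{J\in\mathfrak{sp}:\ J^2=-1,\ \ \omega(v,Jv)>0\text{ for }v\ne0\},$$
and $Sp$ acts on it by conjugation.

Each $J\in\mathcal S$ defines an inner product $\langle v,w\rangle_J=\omega(v,Jw)$. The adjoint of $A\in\mathfrak{sp}$ is $A^*=JAJ$. So $A$ is skew exactly when it commutes with $J$, and symmetric exactly when it anticommutes with $J$. In particular $J$ is a skew isometry. Differentiating $J^2=-1$ shows that tangent vectors to $\mathcal S$ at $J$ are symmetric.

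A map $J$ from a disc with coordinate $x+iy$ to $\mathcal S$ is holomorphic when $\ker(J+i)\subset V_{\mathbb C}$ varies holomorphically. Let $v$ be a holomorphic section of this kernel. Applying $\partial_x+i\partial_y$ to $Jv=-iv$ gives $J_yv=iJ_xv=JJ_xv$. Since $J_y$ and $JJ_x$ are real operators,
$$J_y=JJ_x,\qquad J_x=-JJ_y. \tag{1}$$
Thus the complex structure on the tangent space at $J$ is $A\mapsto JA$.

Fix $k\ge1$, and let $T$ be a finite direct sum of tensor powers $V^{\otimes j}$ with $0\le j\le k$. Each $J$ induces an inner product on $T$. We write $A\cdot t$ for the action of $A\in\mathfrak{sp}$ on $T$ by the Leibniz rule, including when $A=J$. Symmetric elements act symmetrically, skew elements act by skew operators, and $|J\cdot t|\le k|t|$.

**Lemma 3.** *Let $J$ be a holomorphic map from a disc to $\mathcal S$, let $0\ne t\in T$, and put $u=|t|_J^2$. Then*
$$\Delta u=|J_x\cdot t|^2+|J_y\cdot t|^2, \tag{2}$$
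*and $-u^{-\delta}$ is subharmonic for $\delta=1/k^2$.*

*Proof.* By (1), for constant $v,w\in V$,
$$\partial_x\langle v,w\rangle=-\langle v,J_yw\rangle,\qquad \partial_y\langle v,w\rangle=\langle v,J_xw\rangle .$$
By the Leibniz rule the same formulas hold in $T$. Hence
$$u_x=-\langle t,J_y\cdot t\rangle,\qquad u_y=\langle t,J_x\cdot t\rangle .$$
Differentiate again, using that $J_x$ and $J_y$ are symmetric:
$$u_{xx}=|J_y\cdot t|^2-\langle t,J_{xy}\cdot t\rangle,\qquad u_{yy}=|J_x\cdot t|^2+\langle t,J_{xy}\cdot t\rangle .$$
Adding gives (2).

Put $s=J\cdot t$. For symmetric $A\in\mathfrak{sp}$ we have $2JA=[J,A]$. As $J$ is skew, this gives $\langle t,(JA)\cdot t\rangle=-\langle s,A\cdot t\rangle$. Taking $A=J_x$ and $A=J_y$, we get
$$\langle s,J_x\cdot t\rangle=u_x,\qquad \langle s,J_y\cdot t\rangle=u_y .$$
The vectors $t$ and $s/k$ are orthogonal, and both have squared length at most $u$. Bessel's inequality therefore gives
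$$u_y^2+\delta u_x^2\le u\,|J_x\cdot t|^2,\qquad u_x^2+\delta u_y^2\le u\,|J_y\cdot t|^2 .$$
Their sum is $(1+\delta)|\nabla u|^2\le u\Delta u$. Hence
$$\Delta(-u^{-\delta})=\delta u^{-\delta-2}\bigl(u\Delta u-(1+\delta)|\nabla u|^2\bigr)\ge0. \qquad\blacksquare$$

## 3. The monodromy group of a period map

Now let $V=V_{\mathbb Z}\otimes\mathbb R$ for a lattice $V_{\mathbb Z}$. The form $\omega$ need not be rational. We use Chevalley's theorem in the following form [D2, Proposition 3.1(a),(b)].

> Every algebraic $\mathbb Q$-subgroup of $GL(V_{\mathbb Q})$ is the stabilizer of the line spanned by some nonzero element $t$ of a finite direct sum of lattices $V_{\mathbb Z}^{\otimes a}\otimes(V_{\mathbb Z}^\vee)^{\otimes b}$.

Call $t$ a *defining tensor* of the subgroup. The form $\omega$ identifies $V^\vee$ with $V$ as a representation of $Sp$, so Lemma 3 applies to $t$.

**Proposition 4.** *Let $B$ be a Liouville manifold with universal cover $\tilde B$. Let $\pi_1(B)$ act on $V$ preserving $V_{\mathbb Z}$ and $\omega$, and let $J:\tilde B\to\mathcal S$ be an equivariant holomorphic map. Then $G=G(\pi_1(B),V_{\mathbb Q})$ and all its algebraic quotients are semisimple of symplectic Hermitian type.*

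*Proof.* Let $\Lambda$ be the image of $\pi_1(B)$ and $M$ its Zariski closure, so that $G=M^0$. Because $\Lambda$ consists of rational matrices, every real polynomial vanishing on $\Lambda$ vanishes on $M$. In particular $\mathfrak g=\operatorname{Lie}G(\mathbb R)$ lies in $\mathfrak{sp}$.

**Step 1: $J$ normalizes $\mathfrak g$.** Let $t$ be a defining tensor of $M$. Each $\gamma\in\Lambda$ is an automorphism of the group of lattice points on the line $\mathbb Qt$, so $\gamma t=\pm t$. Hence $Mt\subset\{\pm t\}$. Since $M$ is the full stabilizer of the line,
$$\mathfrak g=\{A\in\mathfrak{sp}: A\cdot t=0\}. \tag{3}$$

By equivariance and $\gamma t=\pm t$, the function $u=|t|_J^2$ descends to $B$. By Lemma 3, $-u^{-\delta}$ is negative and plurisubharmonic, so $u$ is constant. By (2) and (3), $dJ$ takes values in $\mathfrak g$. Integrating, any two values of $J$ differ by an element of $\mathfrak g$.

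From now on let $J$ denote one fixed value. By equivariance,
$$\gamma J\gamma^{-1}-J\in\mathfrak g\qquad\text{for all }\gamma\in\Lambda .$$
This is an algebraic condition on $\gamma$, so it holds on $M(\mathbb R)$. Differentiating at the identity gives $[J,\mathfrak g]\subset\mathfrak g$.

**Step 2: subalgebras normalized by $J$.** Let $\mathfrak h\subset\mathfrak{sp}$ be any subalgebra with $[J,\mathfrak h]\subset\mathfrak h$. The identity $[J,[J,A]]=-2(A+A^*)$ shows that $\mathfrak h$ is closed under adjoints. For symmetric $A$ we have $JA=\frac12[J,A]$. So, writing $\mathfrak k$ and $\mathfrak p$ for the skew and symmetric elements of $\mathfrak h$,
$$\mathfrak h=\mathfrak k\oplus\mathfrak p,\qquad J\mathfrak p=\mathfrak p. \tag{4}$$

**Step 3: $G$ is semisimple.** Since $\mathfrak g$ is closed under adjoints, the orthogonal complement of an ideal for the inner product $\operatorname{tr}(A_1A_2^*)$ is again an ideal. So $\mathfrak g$ is reductive: $\mathfrak g=\mathfrak z\oplus[\mathfrak g,\mathfrak g]$, where $\mathfrak z$ is the centre and $[\mathfrak g,\mathfrak g]$ is semisimple.

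The derivation $\operatorname{ad}J$ preserves the centre, so (4) applies to $\mathfrak z$. If $A\in\mathfrak z$ is symmetric, then $0=[JA,A]=2JA^2$, and so $A=0$. Thus $\mathfrak z$ consists of skew operators.

Let $t'$ be a defining tensor of $[G,G]$. The semisimple algebra $[\mathfrak g,\mathfrak g]$ preserves the line through $t'$, so it kills $t'$. Hence the orbit of $t'$ under the identity component of the Lie group $M(\mathbb R)$ is $\exp(\mathfrak z)t'$, which lies on a sphere.

As $M(\mathbb R)$ has finitely many components, $\Lambda t'$ is a bounded set of lattice points. It is therefore finite, and by Zariski density so is $Mt'$. The connected group $G$ then fixes $t'$. This means that $G=[G,G]$, so $G$ is semisimple.

**Step 4: the symmetric space.** The real Lie algebra of any quotient of $G$, including $G$ itself, is isomorphic to an ideal $\mathfrak h$ of $\mathfrak g$. Derivations of a semisimple Lie algebra are inner, so $\operatorname{ad}J$ preserves $\mathfrak h$. Thus (4) is a Cartan decomposition of $\mathfrak h$, compatible with the Cartan decomposition of $\mathfrak{sp}$ at $J$.

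Let $D\subset\mathcal S$ be the orbit of $J$ under the connected subgroup of $Sp$ with Lie algebra $\mathfrak h$. Because the Cartan decompositions are compatible, $D$ is a totally geodesic copy of the symmetric space of $\mathfrak h$ [He, IV §7 and VI §1].

Its tangent space at $J$ is $[\mathfrak p,J]=\mathfrak p$, which is a complex subspace by (4). By homogeneity $D$ is a complex submanifold. The geodesic symmetries of $\mathcal S$ at points of $D$ are holomorphic isometries preserving $D$. So $D$ is Hermitian symmetric, and $D\subset\mathcal S$ is the required embedding. $\blacksquare$

## 4. Proof of Theorem 1

**Lemma 5.** *(a) A smooth connected quasi-projective variety is Liouville.*

*(b) If $B\to Y$ is a proper holomorphic submersion of connected manifolds and $Y$ is Liouville, then $B$ is Liouville.*

*Proof.* (a) Any two points lie on an irreducible algebraic curve, whose normalization is a compact Riemann surface minus a finite set. A negative subharmonic function extends across the finite set, so it is constant.

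(b) Let $\varphi$ be negative, continuous and plurisubharmonic on $B$. It is constant on each component of each fibre. So its fibrewise maximum is locally the maximum of finitely many functions $\varphi\circ s_i$, where the $s_i$ are holomorphic local sections. This maximum is negative, continuous and plurisubharmonic on $Y$, hence constant. Thus $\varphi$ attains its supremum, and is constant. $\blacksquare$

*Proof of Theorem 1.* We may assume $H^{ab}_{\mathbb Q}\ne0$, so the fibres have dimension $n\ge1$.

For $x\in X$, let $F_x$ be the fibre through $x$. The groups $\pi_1(F_x,x)$ form a local system on $X$: they are the fundamental groups of the fibres of the bundle $X\times_YX\to X$, based at the diagonal section. Let
$$\tilde\rho:\pi_1(X)\to\operatorname{Aut}\Pi$$
be its monodromy. Modulo inner automorphisms $\tilde\rho$ is $\rho\circ f_*$, and loops in the fibre act by conjugation. Since $f_*$ is onto, the image of $\tilde\rho$ is $E$. The natural maps $\pi_1(F_x,x)\to\pi_1(X,x)$ form a map of local systems, so $\iota:\Pi\to\pi_1(X)$ satisfies
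$$\iota(\tilde\rho(\gamma)a)=\gamma\,\iota(a)\,\gamma^{-1}. \tag{5}$$

Let $B\to X$ be the finite connected cover with group $\tilde\rho^{-1}(E')$. It is Liouville by Lemma 5. Since $\pi_1(B)$ preserves $H$, parallel transport gives a subgroup $H_b\subset\pi_1(F_x,x)$ for each $b\in B$ over $x$. Let $Z_b\to F_x$ be the corresponding pointed cover. The groups
$$H^1(Z_b,\mathbb Z)=\operatorname{Hom}(H_b,\mathbb Z)$$
form a local system on $B$ with fibre $V_{\mathbb Z}=\operatorname{Hom}(H,\mathbb Z)$. The group $\pi_1(B)$ acts on it through its surjection onto $E'$.

Over a small ball $U\subset B$, the family $X\times_YU$ is topologically a product. So the $Z_b$ for $b\in U$ are the fibres of a finite unramified cover of $X\times_YU$. They form a holomorphic family of compact manifolds, on which $\kappa$ induces a flat family of Kähler classes.

On $H^1(Z_b,\mathbb R)$ put
$$\omega(v,w)=\int_{Z_b}v\wedge w\wedge\kappa^{n-1},$$
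and let $J(b)$ act by $-i$ on $H^{1,0}$ and by $i$ on $H^{0,1}$. The form $\omega$ is flat. The Hodge–Riemann relations say that $J(b)$ lies in the Siegel space of $\omega$, and $H^{1,0}(Z_b)$ varies holomorphically [Vo, Chapters 6 and 10].

We thus have an equivariant holomorphic map $\tilde B\to\mathcal S$. As $W$ is a subquotient of $V_{\mathbb Q}^\vee$, the group $G(E',W)$ is a quotient of $G(\pi_1(B),V_{\mathbb Q})$. Proposition 4 completes the proof. $\blacksquare$

## 5. Proof of Theorem 2

We use Catanese's form of the Siu–Beauville theorem [Ca, Theorem 4.3, with the exact sequence in the proof of Lemma 4.2].

> Let $X$ be a connected compact Kähler manifold. Every surjection with finitely generated kernel from $\pi_1(X)$ onto a surface group of genus at least $2$ is induced by a holomorphic map $f:X\to C$ with connected fibres onto a compact curve. Its kernel is the image of the fundamental group of a smooth fibre.

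If $\Gamma$ is finite, then $H$ has finite index in $N$ and acts trivially on $H^{ab}_{\mathbb Q}$. So $G(N,H^{ab}_{\mathbb Q})$ is trivial.

If $\Gamma$ is hyperbolic, it is a cocompact Fuchsian group, so it contains a surface group of genus at least $2$ with finite index. Replace $X$ by the corresponding finite cover. This changes neither $K$ nor $G(N,H^{ab}_{\mathbb Q})$.

Let $f:X\to C$ be the fibration above, $Y\subset C$ its set of regular values, and $X^\circ=f^{-1}(Y)$. Use the notation of Section 4 for $X^\circ\to Y$. The maps $j:\pi_1(X^\circ)\to\pi_1(X)$ and $p=j\iota:\Pi\to K$ are surjective.

By (5), the finite-index subgroup $E'=\tilde\rho(j^{-1}N)$ of $E$ preserves $H'=p^{-1}(H)$. Also by (5), it acts on the quotient $H^{ab}_{\mathbb Q}$ of $(H')^{ab}_{\mathbb Q}$ with the same image as $N$. Apply Theorem 1 to $X^\circ\to Y$, $H'$ and $E'$. $\blacksquare$

## 6. The Euclidean groups must be excluded

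This section is not needed for the proofs above. The argument in [Ar] applies Catanese's theorem to all $\Gamma$, but that theorem requires hyperbolicity. The following example, based on Mihailova's fibre product construction, shows that the conclusion itself fails for Euclidean $\Gamma$.

**Proposition 6.** *For every Euclidean $\Gamma$ there are a smooth projective surface $X$ and a surjection $\pi_1(X)\to\Gamma$ with finitely generated kernel $K$ such that $G(\Gamma,K^{ab}_{\mathbb Q})$ is not semisimple.*

*Proof.* The Euclidean groups have the form $\mathbb Z^2\rtimes\mathbb Z/e$ with $e=1,2,3,4,6$. It suffices to make $\Gamma$ act on $K^{ab}_{\mathbb Q}$ with infinite image, because $G(\Gamma,K^{ab}_{\mathbb Q})$ is then commutative and nontrivial.

First let $\Gamma=\mathbb Z^2$. Let $\pi$ be the fundamental group of a smooth projective curve $C$, with a surjection $\psi:\pi\to\mathbb Z^2$ that factors through a free group. For example, in genus $2$, send the standard generators $a_1,a_2$ to a basis and $b_1,b_2$ to $0$. Take $X=C\times C$ and $\phi(x,y)=\psi(x)-\psi(y)$. Then
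$$K=\{(x,y)\in\pi\times\pi:\psi(x)=\psi(y)\}.$$
This group is generated by the diagonal and the elements $(r,1)$, where $r$ runs through normal generators of $\ker\psi$. Finitely many $r$ suffice, since $\mathbb Z^2$ is finitely presented. So $K$ is finitely generated.

Since $\psi$ factors through a free group, it lifts to a homomorphism $h$ from $\pi$ to the integral Heisenberg group. Choose $\alpha,\beta\in\pi$ mapping to a basis of $\mathbb Z^2$. Then $c=[h(\alpha),h(\beta)]$ generates the infinite cyclic centre, which is the kernel of the projection to $\mathbb Z^2$. Because $c$ is central, the formula
$$h(x)h(y)^{-1}=c^{\ell(x,y)}$$
defines a homomorphism $\ell:K\to\mathbb Z$. For every $q\in\mathbb Z$,
$$\ell\bigl((\alpha,1)^q(\beta,\beta)(\alpha,1)^{-q}\bigr)=q .$$
So the class of $(\beta,\beta)$ has an infinite orbit in $K^{ab}_{\mathbb Q}$.

For general $\Gamma=\mathbb Z^2\rtimes\mathbb Z/e$, choose a curve $\hat C$ of large genus and a surjection $x\mapsto(\psi(x),\epsilon(x))$ from $\pi_1(\hat C)$ to $\Gamma$ that factors through a free group. Let $X$ be the finite cover of $\hat C\times\hat C$ with group $\{(x,y):\epsilon(x)=\epsilon(y)\}$. Then
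$$\phi(x,y)=(\psi(x)-\psi(y),\epsilon(x))$$
is a surjective homomorphism $\pi_1(X)\to\Gamma$. Its kernel is the group $K$ above for the surface group $\pi=\ker\epsilon$. Since $\pi_1(X)$ contains $\pi\times\pi$, the same orbit is infinite. $\blacksquare$
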